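\documentclass[12pt, letterpaper]{amsart}
\usepackage{amssymb}
\usepackage{amsthm}

\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\cL}{\mathcal{L}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\title[BO soliton dynamics without modulation]{Benjamin-Ono soliton dynamics in a slowly varying potential without modulation or virial estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider the perturbed Benjamin-Ono equation
$$
\text{(pBO)} \qquad u_t + (Hu_x-Vu + \tfrac12 u^2)_x=0\,, \qquad V(x)=W(hx)
$$
where $W\in C_c^\infty(\mathbb{R})$ and $h$ is small. The main theorem of Holmer \& Zhang \cite{HZ} asserts that a solution starting within $h^{3/2}$ of a soliton in $H^{1/2}$ stays within $O(h^{3/2}e^{\mu ht})$ of a soliton whose position and scale solve an explicit ODE, up to times of order $h^{-1}\ln h^{-1}$. We give a short, self-contained proof, which applies Gronwall's inequality to a single functional. It needs no local virial estimate, no modulation of parameters, and no spectral resolution of the linearized operator. The statement in \cite{HZ} requires one correction: the initial scale in the ODE must match the mass of the data to within $O(h^{5/2})$. We show that this condition is necessary. With it, we obtain the same error bound, on the same time interval, for the same class of data.
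\end{abstract}

\maketitle

\section{Introduction}

Write $H$ for the Hilbert transform, normalized to have symbol $i\sgn\xi$, and $D=-H\partial_x$ for the multiplier $|\xi|$. Real-valued solutions of the Benjamin-Ono equation
$$
\text{(BO)} \qquad \partial_t u = \partial_x(Du-\tfrac12u^2)
$$
describe long internal waves in a deep stratified fluid \cite{Ben, Ono}. Two of its conserved quantities will matter here, the mass and the energy:
$$M(u)=\frac12\int u^2\,, \qquad E_0(u)=\frac12\int u\,Du-\frac16\int u^3$$
Global well-posedness in $H^1$ is due to Tao \cite{Tao}. The solitons are $u=Q_{ct,c}$, where
$$Q_{a,c}(x)=cQ(c(x-a))\,, \qquad Q(x)=\frac{4}{1+x^2}$$
Bennett, Brown, Stansfield, Stroughair, \& Bona \cite{Bennett} proved their orbital stability, and Kenig \& Martel \cite{KM} their asymptotic stability. Integrable methods, which play no role below, have recently given asymptotic stability of multisolitons in $L^2$ \cite{BKV} and soliton resolution \cite{GGM}.

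Our subject is the motion of a soliton under
$$
\text{(pBO)} \qquad \partial_t u = \partial_x(Du-\tfrac12u^2+Vu)
$$
where $V(x)=W(hx)$, $W\in C_c^\infty(\mathbb{R})$ is real-valued, and $0<h\ll1$. Two systems of ODEs enter, and we keep the names they have in \cite{HZ}. The \emph{reference trajectory} solves, in the slow time $s=ht$,
\begin{equation}
\label{E:ref}
\frac{d\bar A}{ds}=\bar C-W(\bar A)\,, \qquad \frac{d\bar C}{ds}=\bar CW'(\bar A)\,, \qquad (\bar A(0),\bar C(0))=(0,1)
\end{equation}
Let $S_0\in(0,\infty]$ be the first time at which $\bar C$ reaches $\frac12$ or $2$. An \emph{exact trajectory} is a solution $(a(t),c(t))$ of
\begin{equation}
\label{E:exact}
\left\{
\begin{aligned}
&\dot a = c-V(a)+\tfrac12c^{-2}V''(a)\\
&\dot c = cV'(a)+\tfrac12c^{-1}V'''(a)
\end{aligned}
\right.
\end{equation}
Since $V^{(k)}(a)=h^kW^{(k)}(ha)$, this is the system of \cite{HZ}. We reserve $(\hat a,\hat c)$ for the exact trajectory starting at $(0,1)$. Given $\mu>0$, put
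$$T_0=h^{-1}\min(\tfrac14\mu^{-1}\ln h^{-1},S_0)$$

Zhang \cite{Z} derived \eqref{E:exact} formally, and showed that a solution with $\|u_0-Q\|_{H^{1/2}}\leq h^{3/2}$ stays within $O(h^{3/2}e^{\mu ht})$ of some soliton up to time $T_0$. Theorem 1.1 of Holmer \& Zhang \cite{HZ} identifies the soliton. It asserts that, for suitable $\kappa$ and $\mu$ and all small $h$, every such solution satisfies
\begin{equation}
\label{E:printed}
\|u(t)-Q_{\hat a(t),\hat c(t)}\|_{H^{1/2}}\leq\kappa h^{3/2}e^{\mu ht}\,, \qquad 0\leq t\leq T_0
\end{equation}

\emph{Taken literally, this assertion is false.} Let $W=0$ and $c_*=1+\epsilon h^{3/2}$, with $\epsilon>0$ small and fixed. Then $u=Q_{c_*t,c_*}$ is an admissible solution, while $(\hat a,\hat c)=(t,1)$. At $t=h^{-1}$ the two centers are $\epsilon h^{1/2}$ apart, so the left side of \eqref{E:printed} has size $h^{1/2}$ and the right side has size $h^{3/2}$. The oversight is in the last step of \cite[\S7]{HZ}, which compares the modulation parameters of $u$ with $(\hat a,\hat c)$ as if they agreed at $t=0$. The remedy is to start the ODE at the scale of the soliton that has the same mass as $u_0$, namely
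$$c_*=\frac{M(u_0)}{4\pi}$$
Nothing else in the statement has to change.

\begin{theorem}[exact effective dynamics for (pBO)]
\label{T:main}
For each $W\in C_c^\infty(\mathbb{R})$ and $\Lambda\geq1$ there are $\kappa\geq1$, $\mu>0$, and $h_0>0$ with the following property. Let $0<h\leq h_0$ and $0<T\leq T_0$, and let $u\in C([0,T];H^1)$ be a solution of (pBO) whose initial value satisfies
$$\|u_0-Q\|_{H^{1/2}}\leq\Lambda h^{3/2}$$
Then every exact trajectory with
\begin{equation}
\label{E:init}
|a(0)|\leq\Lambda h^{3/2}\,, \qquad |c(0)-c_*|\leq\Lambda h^{5/2}
\end{equation}
is defined on $[0,T_0]$, and
\begin{equation}
\label{E:main}
\|u(t)-Q_{a(t),c(t)}\|_{H^{1/2}}\leq\kappa h^{3/2}e^{\mu ht}\,, \qquad 0\leq t\leq T
\end{equation}
\end{theorem}

The choice $(a(0),c(0))=(0,c_*)$ is always allowed. For $\Lambda$ large enough compared with $h^{-3/2}\|u_0-Q\|_{H^{1/2}}$, so are the symplectic modulation parameters of $u_0$ used in \cite{Z, HZ}, since their scale differs from $c_*$ by $O(h^3)$. The choice $(0,1)$, which gives \eqref{E:printed} word for word, is allowed when $|c_*-1|\leq\Lambda h^{5/2}$. This includes $u_0=Q$ and all admissible data with $u_0-Q$ orthogonal to $Q$. As in \cite{Z, HZ}, we take the solution $u$ as given and do not discuss the Cauchy problem for (pBO).

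The next result says what remains of \eqref{E:printed} for general data. It shows that, whatever the potential, \eqref{E:printed} forces $c_*-1=O(h^{5/2})$.

\begin{theorem}[the trajectory starting at $(0,1)$]
\label{T:unfitted}
The constants in Theorem \ref{T:main} can be chosen so that also
\begin{equation}
\label{E:upper}
\|u(t)-Q_{\hat a(t),\hat c(t)}\|_{H^{1/2}}\leq\kappa\big(h^{3/2}+|c_*-1|\,t\big)e^{\mu ht}
\end{equation}
for $0\leq t\leq T$, and so that, for some $s_0>0$ independent of $h$ and $u$,
\begin{equation}
\label{E:lower}
\|u(t)-Q_{\hat a(t),\hat c(t)}\|_{H^{1/2}}\geq\kappa^{-1}|c_*-1|\,t-\kappa h^{3/2}
\end{equation}
for $0\leq t\leq\min(T,s_0h^{-1})$.
\end{theorem}

The argument of \cite{HZ} decomposes $u$ in two ways, with two sets of orthogonality conditions, and transfers a local virial estimate from one decomposition to the other. The virial estimate is needed because of one term. If $u=q+w$ with $q$ a modulated soliton, differentiating the condition $\la w,q\ra=0$ puts $\int q'w^2$ into the equation for the scale. The energy estimate bounds this term by $h^3$, and two integrations over a time $h^{-1}$ turn that into an error $h$ in the position, where only $h^{3/2}$ can be tolerated. However, the term merely exchanges mass between $\la w,q\ra$ and $\frac12\int w^2$. It is absent from the derivative of their sum, which is $M(u)-M(q)$.

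Our proof of Theorem \ref{T:main} is built on this sum. We take $q=Q_{a(t),c(t)}$ with $(a,c)$ the exact trajectory itself, impose no conditions on $w=u-q$, and follow three numbers:
\begin{equation}
\label{E:defects}
\begin{aligned}
m&=M(u)-M(q)\\
p&=\la w,(x-a)q\ra\\
K&=E_0(u)-E_0(q)+cm
\end{aligned}
\end{equation}
They measure the errors in mass, position, and action. As long as $\|w\|_{H^{1/2}}\leq h$, the functional
\begin{equation}
\label{E:N}
N=2K+p^2+h^{-2}m^2+h^3
\end{equation}
controls $\|w\|_{H^{1/2}}^2$ and obeys $|\dot N|\lesssim hN$. The weight $h^{-2}$ reflects the fact that an error $m$ in the mass displaces the soliton by about $mh^{-1}$ in time $h^{-1}$.

Several ingredients come from earlier work. The functional $K$ is the Lyapunov functional of orbital stability theory \cite{Bennett, Wei}. It was applied to slowly varying potentials by Fr\"ohlich, Gustafson, Jonsson, \& Sigal \cite{FGJS}, Holmer \& Zworski \cite{HZw}, and Holmer \cite{Holmer}, and to (pBO) by Zhang \cite{Z}. The test functions $q$ and $(x-a)q$, and a version of the $h^{5/2}$ bound in Lemma \ref{L:residual}, are also in \cite{Z}. Controlling the scale through the mass is standard in stability theory \cite{Wei}. For NLS, Bronski \& Jerrard \cite{BJ} compared the solution with a prescribed classical trajectory by applying Gronwall's inequality to defects in balance laws, and our scheme is in that spirit. Recently Holmer \& Malik \cite{HM} used the exact momentum balance, together with modulation and local virial estimates, for gray solitons of the Gross-Pitaevskii equation. They also point out in that setting, by the same kind of example with $W=0$, that the initial parameters must be fitted to the data. Our contribution is the observation that for (pBO) the functional \eqref{E:N} suffices by itself. It does not recover the local virial estimate or the linear Liouville theorem of \cite{HZ}, which have independent interest.

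In \S\ref{S:notation} we collect identities for the soliton and the balance laws for $M$ and $E_0$. A spectral estimate is proved in \S\ref{S:spectral} and a commutator estimate in \S\ref{S:commutator}. We differentiate $m$, $p$, and $K$ in \S\ref{S:remainder}. Theorem \ref{T:main} follows in \S\ref{S:exact}, and Theorem \ref{T:unfitted} in \S\ref{S:unfitted}. None of the results cited above is used in the proofs.

\section{Notation and basic identities}
\label{S:notation}

We write $\la f,g\ra=\int fg$, $\|f\|=\|f\|_{L^2}$, $\|f\|_{H^{1/2}}^2=\la(1+D)f,f\ra$, and $\widehat f(\xi)=\int e^{-ix\xi}f(x)\,dx$. Primes are spatial derivatives and dots are derivatives in $t$. Throughout, $0<h\leq1$ and $\frac14\leq c\leq4$, and implicit constants depend only on $W$ and $\Lambda$. By scaling,
\begin{equation}
\label{E:V}
\|V^{(k)}\|_{L^\infty}+\|\widehat{V^{(k)}}\|_{L^1}\lesssim_k h^k\,, \qquad \|V^{(k)}\|\lesssim_k h^{k-1/2}
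\end{equation}

Put
$$y=x-a\,, \qquad q=Q_{a,c}=\frac{4c}{1+c^2y^2}\,, \qquad \cL=D+c-q$$
Then $\widehat q(\xi)=4\pi e^{-ia\xi-|\xi|/c}$, from which one checks the soliton equation
\begin{equation}
\label{E:soliton}
Dq+cq-\tfrac12q^2=0
\end{equation}
We have $\partial_aq=-q'$ and $\partial_cq=c^{-1}(yq)'$. Hence differentiating \eqref{E:soliton} in the parameters gives
\begin{equation}
\label{E:kernel}
\cL q'=0\,, \qquad \cL(yq)'=-cq
\end{equation}
The same formulas show that, for $c_1,c_2\in[\frac14,4]$,
\begin{equation}
\label{E:lip}
\|Q_{a_1,c_1}-Q_{a_2,c_2}\|_{H^{1/2}}\lesssim|a_1-a_2|+|c_1-c_2|
\end{equation}
We will also use
\begin{equation}
\label{E:moments}
\int q^2=8\pi c\,, \qquad \int yq^2=0\,, \qquad \int y^2q^2=\frac{8\pi}{c}\,, \qquad y^2q=\frac4c-\frac{q}{c^2}
\end{equation}

\begin{lemma}[balance laws]
\label{L:balance}
If $u\in C([0,T];H^1)$ solves (pBO), then
$$\frac{d}{dt}M(u)=\la u,(Vu)'\ra=\frac12\int V'u^2\,, \qquad \frac{d}{dt}E_0(u)=\la Du-\tfrac12u^2,(Vu)'\ra$$
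\end{lemma}
\begin{proof}
The equation gives $u\in C^1([0,T];H^{-1})$, so
$$\frac{d}{dt}M(u)=-\la u',Du-\tfrac12u^2+Vu\ra=\la u,(Vu)'\ra$$
For the energy, let $g=Vu-\frac12u^2\in C([0,T];H^1)$, and let a subscript $\epsilon$ denote application of $e^{-\epsilon D}$. Since $\partial_tu_\epsilon=(Du_\epsilon+g_\epsilon)'$ and $\la Du_\epsilon,Du_\epsilon'\ra=0$,
$$\frac{d}{dt}E_0(u_\epsilon)=\la Du_\epsilon,g_\epsilon'\ra+\la u_\epsilon u_\epsilon',Du_\epsilon+g_\epsilon\ra$$
As $\epsilon\to0$, we have $u_\epsilon\to u$ and $g_\epsilon\to g$ in $C([0,T];H^1)$. The right side therefore tends, uniformly in $t$, to $\la Du,(Vu)'\ra+\la uu',Vu\ra$, which is the stated expression.
\end{proof}

\section{Spectral estimate}
\label{S:spectral}

The following is a form of the known coercivity of $\cL$, which is usually deduced from the spectral resolution in \cite{Bennett}; see \cite[Lemma 5.1]{Z}. We prove it directly by the classical transfer from the line to the circle (compare Weideman \cite{Weideman}).

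\begin{lemma}[coercivity]
\label{L:coercive}
For all real $w\in H^{1/2}$,
$$\|w\|_{H^{1/2}}^2\lesssim\la\cL w,w\ra+\la w,q\ra^2+\la w,yq\ra^2$$
\end{lemma}
\begin{proof}
By density we may take $w\in C_c^\infty$. Suppose first that $(a,c)=(0,1)$. With $x=\tan(\theta/2)$,
$$d\theta=\tfrac12Q\,dx\,, \qquad Q'=-Q\sin\theta\,, \qquad (xQ)'=Q\cos\theta$$
Expand $w=\sum_{n\in\mathbb{Z}}w_ne^{in\theta}$, so that $w_n=\frac1{4\pi}\int wQe^{-in\theta}\,dx$ and $|w_{-n}|=|w_n|$. Then
$$\la Dw,w\ra=2\pi\sum|n||w_n|^2\,, \qquad \int Qw^2\,dx=4\pi\sum|w_n|^2$$
The second identity is Parseval's. The two sides of the first are the Dirichlet integrals of the harmonic extensions of $w$ to the half-plane and to the disc, which agree by conformal invariance. Discarding the modes $|n|\geq2$,
\begin{align*}
\la\cL w,w\ra&=\|w\|^2+2\pi\sum(|n|-2)|w_n|^2\\
&\geq\|w\|^2-4\pi|w_0|^2-4\pi|w_1|^2\\
&=\|w\|^2-\tfrac1{4\pi}\big(\la w,Q\ra^2+\la w,Q'\ra^2+\la w,(xQ)'\ra^2\big)
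\end{align*}
The functions $Q'$ and $(xQ)'$ are orthogonal, and each has squared norm $4\pi$. If $\Pi$ is the orthogonal projection onto their span, we have thus shown
\begin{equation}
\label{E:gap}
\la\cL w,w\ra+\tfrac1{4\pi}\la w,Q\ra^2\geq\|w-\Pi w\|^2
\end{equation}
Now $\la(xQ)',Q\ra=-\la Q',xQ\ra=4\pi$ and $\la Q',Q\ra=\la(xQ)',xQ\ra=0$, so
$$\|\Pi w\|\lesssim|\la\Pi w,Q\ra|+|\la\Pi w,xQ\ra|\lesssim|\la w,Q\ra|+|\la w,xQ\ra|+\|w-\Pi w\|$$
Together with \eqref{E:gap}, this gives the lemma with $\|w\|^2$ on the left. To finish, use $\|w\|_{H^{1/2}}^2\leq\la\cL w,w\ra+4\|w\|^2$.

For general $(a,c)$, write $w(x)=c\tilde w(cy)$. This multiplies the corresponding quantity $\la\cL w,w\ra+\la w,q\ra^2$ for $\tilde w$, which is nonnegative by \eqref{E:gap}, by $c^2$, and it leaves $\la w,yq\ra$ unchanged. The general case follows.
\end{proof}

\section{Commutator estimate}
\label{S:commutator}

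Only one estimate involving both $D$ and $V$ is needed. Bounds of this kind appear in \cite[Lemma 3]{KM} and \cite[\S4]{Z}.

\begin{lemma}
\label{L:comm}
For real $w\in H^1$, we have $|\la Dw,(Vw)'\ra|\lesssim h\|w\|_{H^{1/2}}^2$.
\end{lemma}
\begin{proof}
Apply Plancherel's theorem and symmetrize under $(\xi,\eta)\mapsto(-\eta,-\xi)$:
$$\la Dw,(Vw)'\ra=\frac{i}{8\pi^2}\iint(\xi|\xi|-\eta|\eta|)\,\widehat V(\xi-\eta)\,\widehat w(\eta)\,\widehat w(-\xi)\,d\xi\,d\eta$$
Since
$$\big|\xi|\xi|-\eta|\eta|\big|\leq|\xi-\eta|(|\xi|+|\eta|)\leq|\xi-\eta|^2+2|\xi-\eta||\xi|^{1/2}|\eta|^{1/2}$$
Young's inequality bounds the integral by a multiple of
$$\|\widehat{V''}\|_{L^1}\|w\|^2+\|\widehat{V'}\|_{L^1}\|D^{1/2}w\|^2$$
Now use \eqref{E:V}.
\end{proof}

\section{Application to the remainder in (pBO)}
\label{S:remainder}

In this section $(a,c)$ is an exact trajectory with $\frac14\leq c\leq4$, so that $|\dot c|\lesssim h$. We first measure how well $q$ solves (pBO). By \eqref{E:soliton}, the residual is
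\begin{equation}
\label{E:r}
r:=(Dq-\tfrac12q^2+Vq)'-\partial_tq=(Uq)'\,, \qquad U:=V-c+\dot a-\frac{\dot c}{c}\,y
\end{equation}
Substituting \eqref{E:exact},
\begin{equation}
\label{E:U}
U=V(a+y)-V(a)-V'(a)y+\tfrac12c^{-2}\big(V''(a)-V'''(a)y\big)
\end{equation}
In particular $|U|\lesssim h(1+|y|)$. The term $V''(a)$ in \eqref{E:exact} is responsible for the first bound below, and the term $V'''(a)$ for the second.

\begin{lemma}[residual]
\label{L:residual}
$\|r\|_{H^1}\lesssim h^{5/2}$ and $|\la r,q\ra|\lesssim h^{7/2}$.
\end{lemma}
\begin{proof}
By Taylor's formula, $V(a+y)-V(a)-V'(a)y=y^2\rho(y)$ with
$$\rho(y)=\int_0^1(1-\tau)V''(a+\tau y)\,d\tau\,, \qquad \rho(0)=\tfrac12V''(a)$$
The last identity in \eqref{E:moments} turns \eqref{E:U} into
$$Uq=4c^{-1}\rho-c^{-2}\sigma q\,, \qquad \sigma(y)=\rho(y)-\rho(0)+\tfrac12V'''(a)y$$
For $k=1,2$, Minkowski's inequality and \eqref{E:V} give
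$$\|\rho^{(k)}\|\leq\|V^{(k+2)}\|\int_0^1\tau^{k-1/2}\,d\tau\lesssim h^{5/2}$$
Also $|\sigma|\lesssim h^3|y|$ and $|\sigma'|+|\sigma''|\lesssim h^3$, so $\|(\sigma q)'\|_{H^1}\lesssim h^3$. This proves the first bound.

For the second, integrate by parts and use \eqref{E:U} and \eqref{E:moments}:
$$\la r,q\ra=\frac12\int U'q^2=\frac12\int\big[V'(a+y)-V'(a)-V''(a)y-\tfrac12V'''(a)y^2\big]q^2\,dy$$
The bracket is both $O(h^3y^2)$ and $O(h^4|y|^3)$, hence $O(h^{7/2}|y|^{5/2})$, and $|y|^{5/2}q^2$ is integrable.
\end{proof}

Now let $u\in C([0,T];H^1)$ solve (pBO). The remainder $w=u-q$ satisfies
\begin{equation}
\label{E:w}
\partial_tw=\big(\cL w-\tfrac12w^2+(V-c)w\big)'+r
\end{equation}
Expanding $u=q+w$ in \eqref{E:defects} and using \eqref{E:soliton},
\begin{equation}
\label{E:expand}
m=\la w,q\ra+\tfrac12\|w\|^2\,, \qquad p=\la w,yq\ra\,, \qquad K=\tfrac12\la\cL w,w\ra-\tfrac16\int w^3
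\end{equation}
We express all bounds in terms of
$$X=\|w\|_{H^{1/2}}+h^{-1}|m|+h^{3/2}$$

\begin{lemma}[mass, position, and action]
\label{L:three}
The functions $m$, $p$, $K$ are $C^1$ in $t$. Whenever $\|w\|_{H^{1/2}}\leq h$,
$$|\dot m|\lesssim h^2X\,, \qquad |\dot p|\lesssim hX\,, \qquad |\dot K|\lesssim hX^2$$
\end{lemma}
\begin{proof}
\emph{Mass.} We have $M(q)=4\pi c$ and $\la r,q\ra=\frac12\int U'q^2=\frac12\int V'q^2-4\pi\dot c$. Hence Lemma \ref{L:balance} gives
\begin{align*}
\dot m&=\la r,q\ra+\int V'\,(qw+\tfrac12w^2)\\
&=\la r,q\ra+V'(a)m+\int(V'-V'(a))(qw+\tfrac12w^2)
\end{align*}
Since $|V'-V'(a)|\lesssim\min(h^2|y|,h)$ and $yq\in L^2$, Lemma \ref{L:residual} yields
$$|\dot m|\lesssim h^{7/2}+h|m|+h^2\|w\|+h\|w\|^2\lesssim h^2X$$

\emph{Position.} The function $yq$ is $C^1$ in $t$ with values in $H^1$, and $\partial_t(yq)=(-\dot a+\dot cc^{-1}y)(yq)'$. Pair \eqref{E:w} with $yq$ and use \eqref{E:kernel} and the definition of $U$:
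$$\dot p=c\la w,q\ra+\la\tfrac12w^2-Uw,(yq)'\ra+\la r,yq\ra$$
Here $\la w,q\ra=m-\frac12\|w\|^2$. Also $|(yq)'|\lesssim(1+y^2)^{-1}$, so $\|U(yq)'\|\lesssim h$. Thus
$$|\dot p|\lesssim|m|+\|w\|^2+h\|w\|+h^{5/2}\lesssim hX$$

\emph{Action.} By \eqref{E:soliton}, $\frac{d}{dt}E_0(q)+c\frac{d}{dt}M(q)=0$ and $Du+cu-\frac12u^2=\cL w-\frac12w^2$. Hence Lemma \ref{L:balance} gives
$$\dot K=\dot cm+\la\cL w-\tfrac12w^2,(Vq)'+(Vw)'\ra$$
By \eqref{E:r}, $(Vq)'=r+(c-\dot a)q'+\dot cc^{-1}(yq)'$, so \eqref{E:kernel} shows that
$$\dot cm+\la\cL w,(Vq)'\ra=\dot cm-\dot c\la w,q\ra+\la w,\cL r\ra=\tfrac12\dot c\|w\|^2+\la w,\cL r\ra$$
For the remaining terms other than $\la Dw,(Vw)'\ra$, integration by parts gives
\begin{align*}
\la(c-q)w,(Vw)'\ra-\tfrac12\la w^2,(Vq)'\ra&=\int V'\,(\tfrac12c-q)w^2\\
-\tfrac12\la w^2,(Vw)'\ra&=-\tfrac13\int V'w^3
\end{align*}
Altogether,
$$\dot K=\la w,\cL r\ra+\la Dw,(Vw)'\ra+\tfrac12\dot c\|w\|^2+\int V'\,(\tfrac12c-q-\tfrac13w)w^2$$
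Lemmas \ref{L:residual} and \ref{L:comm} and the embedding $H^{1/2}\subset L^3$ now give
$$|\dot K|\lesssim h^{5/2}\|w\|+h\|w\|_{H^{1/2}}^2+h\|w\|_{H^{1/2}}^3\lesssim hX^2\qedhere$$
\end{proof}

\section{Proof of the exact dynamics}
\label{S:exact}

\begin{proof}[Proof of Theorem \ref{T:main}]
\emph{Step 1: the trajectory stays in $\frac14\leq c\leq4$.} In the variables $s=ht$ and $Z=(ha,c)$, the system \eqref{E:exact} reads
\begin{equation}
\label{E:slow}
\frac{dZ}{ds}=F(Z)+h^2G(Z)
\end{equation}
Here $F$ is the vector field of \eqref{E:ref} and $G(A,C)=\frac12(C^{-2}W''(A),C^{-1}W'''(A))$. Both are bounded and Lipschitz on the strip $\Sigma=\mathbb{R}\times[\frac14,4]$. Let $\mu_0\geq1$ be a Lipschitz constant for $F+h^2G$ on $\Sigma$, valid for all $h\leq1$. We will choose $\mu\geq\mu_0$. Note that
\begin{equation}
\label{E:cstar}
|c_*-1|=\tfrac1{8\pi}|\la u_0-Q,u_0+Q\ra|\lesssim h^{3/2}
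\end{equation}
so $|Z(0)-(0,1)|\lesssim h^{3/2}$ by \eqref{E:init}. While $Z\in\Sigma$ and $s\leq hT_0$, Gronwall's inequality gives
$$|Z(s)-(\bar A(s),\bar C(s))|\lesssim h^{3/2}e^{\mu_0s}\leq h^{5/4}$$
Since $\frac12\leq\bar C\leq2$ for these $s$, the trajectory cannot reach $\partial\Sigma$ if $h_0$ is small. It therefore exists on $[0,T_0]$, with $\frac14\leq c\leq4$.

\emph{Step 2: the functional $N$.} Suppose that $\|w\|_{H^{1/2}}\leq h$ at some time. By \eqref{E:expand}, $\la w,q\ra^2\leq2m^2+\frac12\|w\|^4$ and $\la\cL w,w\ra=2K+O(\|w\|_{H^{1/2}}^3)$. For small $h_0$ the cubic and quartic terms can be absorbed in Lemma \ref{L:coercive}, leaving
$$\|w\|_{H^{1/2}}^2\lesssim2K+p^2+2m^2$$
Conversely $|K|+p^2\lesssim\|w\|_{H^{1/2}}^2$. Since
$$N=(2K+p^2+2m^2)+(h^{-2}-2)m^2+h^3$$
we conclude that $N\sim X^2$. Lemma \ref{L:three}, with $|p|\lesssim X$ and $|m|\leq hX$, then gives
\begin{equation}
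\label{E:Ndot}
|\dot N|=2\,|\dot K+p\dot p+h^{-2}m\dot m|\lesssim hX^2\lesssim hN
\end{equation}
The constant here does not depend on $\mu$. Fix $\mu\geq\mu_0$ so that \eqref{E:Ndot} implies $\dot N\leq2\mu hN$.

\emph{Step 3: continuity.} By \eqref{E:lip}, \eqref{E:init}, and \eqref{E:cstar}, $\|w(0)\|_{H^{1/2}}\lesssim h^{3/2}$, which is less than $h$ for small $h_0$. By \eqref{E:init}, $|m(0)|=4\pi|c_*-c(0)|\lesssim h^{5/2}$. Thus $N(0)\lesssim h^3$. Let $[0,T_1]$ be the largest initial subinterval of $[0,T]$ on which $\|w\|_{H^{1/2}}\leq h$. There $N(t)\leq N(0)e^{2\mu ht}$, so for some $\kappa=\kappa(W,\Lambda)$,
$$\|w(t)\|_{H^{1/2}}\leq\kappa h^{3/2}e^{\mu ht}\leq\kappa h^{5/4}\,, \qquad 0\leq t\leq T_1$$
If $\kappa h_0^{1/4}<1$, the right side is less than $h$, and continuity forces $T_1=T$. This proves \eqref{E:main}.
\end{proof}

\section{The trajectory starting at $(0,1)$}
\label{S:unfitted}

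\begin{proof}[Proof of Theorem \ref{T:unfitted}]
Let $\delta=c_*-1$, and let $(a,c)$ be the exact trajectory starting at $(0,c_*)$. In view of \eqref{E:main}, it suffices to compare $Q_{a,c}$ with $Q_{\hat a,\hat c}$. By Step 1 above, both $Z=(ha,c)$ and $\hat Z=(h\hat a,\hat c)$ remain in $\Sigma$ for $t\leq T_0$. Gronwall's inequality gives $|Z-\hat Z|\leq|\delta|e^{\mu ht}$, and inserting this in \eqref{E:slow} and integrating gives
\begin{equation}
\label{E:compare}
|a-\hat a|\lesssim|\delta|\,t\,e^{\mu ht}\,, \qquad |c-\hat c-\delta|\lesssim|\delta|\,ht\,e^{\mu ht}
\end{equation}
Now \eqref{E:upper} follows from \eqref{E:main}, \eqref{E:lip}, and \eqref{E:cstar}, after increasing $\kappa$.

For $t\leq\min(T_0,h^{-1})$, the first equation of \eqref{E:exact} and \eqref{E:compare} give
$$\dot a-\dot{\hat a}=c-\hat c+O\big(h|a-\hat a|+h^2|c-\hat c|\big)=\delta\big(1+O(ht+h^2)\big)$$
Hence, if $s_0$ and $h_0$ are small and $t\leq\min(T_0,s_0h^{-1})$,
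$$\tfrac12|\delta|t\leq|a-\hat a|\leq2|\delta|t\leq1$$
where the last inequality uses \eqref{E:cstar}. The formula for $\widehat q$ in \S\ref{S:notation} shows that
$$|\widehat{Q_{a,c}}(\xi)-\widehat{Q_{\hat a,\hat c}}(\xi)|\geq4\pi e^{-|\xi|/c}\,|\sin((a-\hat a)\xi)|$$
Squaring and integrating over $|\xi|\leq1$, we obtain $\|Q_{a,c}-Q_{\hat a,\hat c}\|\gtrsim|a-\hat a|\geq\frac12|\delta|t$. Together with \eqref{E:main}, this gives \eqref{E:lower}, again after increasing $\kappa$.
\end{proof}

\end{document}
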